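\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
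\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\et}{\text{\'et}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MT}{MT}

\begin{document}
\title{Frobenius tori and mod $p$ unlikely intersections on products of GSpin Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorems that the characteristic $p$ analogues of the Mumford--Tate, Ax--Schanuel and Andr\'e--Oort conjectures hold on the ordinary locus of a product of GSpin Shimura varieties. The Mumford--Tate conjecture comes first. It is proved for any number of factors at once, by restricting spin weights to a single Frobenius torus. For the Andr\'e--Oort conjecture we observe that the Serre--Tate translations preserving a subvariety form a local system, so that no rigidity theorem is needed.
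\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An ordinary abelian scheme in characteristic $p$ has no Hodge structure. Its classifying map does, however, land in the reduction of special subvarieties of the Siegel modular variety, and a minimal one has a Mumford--Tate group. Building on work of Chai \cite{Ch03}, Jiang \cite{J23} conjectured that this group is the monodromy group of the abelian scheme, and formulated analogues of the Andr\'e--Oort and Ax--Schanuel conjectures. He proved all three for products of GSpin Shimura varieties. The purpose of this paper is to give a simpler proof of these theorems.

Let $\bF=\overline{\bF}_p$, let $X$ be a smooth connected variety over $\bF$, and let
\[
f:X\longrightarrow \sA^{\ord}_{g,\bF}
\]
be a morphism to the ordinary locus of the Siegel modular scheme. For a prime $u$, let $G_u(f)$ be the neutral component of the arithmetic monodromy group of the pulled back abelian scheme: $u$-adic \'etale if $u\ne p$, and overconvergent crystalline if $u=p$. We say that a special subvariety $\cX\subseteq\cA_{g,\overline\bQ}$ \textbf{carries} $f$ if $f$ factors through its Zariski closure $\sX$ in $\sA_g$. It is \textbf{minimal} for $f$ if in addition no smaller special subvariety carries $f$. A subvariety of $\sA^{\ord}_{g,\bF}$ is \textbf{special} if it is dense in an irreducible component of some $\sX_\bF$.

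\begin{conj}[Characteristic $p$ Mumford--Tate conjecture]\label{conj:MT}
If $\cX$ is minimal for $f$ and has generic Mumford--Tate group $M$, then $G_u(f)=M_{\bQ_u}$ for every prime $u$.
\end{conj}

\begin{conj}[Characteristic $p$ Andr\'e--Oort conjecture]\label{conj:AO}
Let $X\subseteq\sA^{\ord}_{g,\bF}$ be an irreducible closed subvariety in which the positive dimensional special subvarieties are Zariski dense. Then $X$ is quasi-weakly special: it is an almost product of a positive dimensional special subvariety and some other subvariety (Definition~\ref{def:qws}).
\end{conj}

\subsection{Main results I: the Mumford--Tate and the Andr\'e--Oort conjectures}
Let $\mathcal S\subseteq\cA_g$ be a finite product of GSpin Shimura varieties, under any Hodge embedding, and let $\mathscr S$ be its Zariski closure in $\sA_g$. We make no assumption at $p$ on the quadratic spaces or on the embedding.

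\begin{theorem}[{\cite[Theorem 1.3]{J23}}]\label{thm:MT}
Conjecture~\ref{conj:MT} holds whenever $f$ factors through $\mathscr S$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.7, 1.4 and 1.6]{J23}}]\label{thm:AO}
Let $X$ be as in Conjecture~\ref{conj:AO}, and suppose that $X\subseteq\mathscr S_\bF$.
\begin{enumerate}
\item $X$ is quasi-weakly special.
\item If $\mathcal S$ is a single GSpin Shimura variety, then $X$ is special.
\item Let $\mathcal S$ be a product of modular curves. Let $I_S$ be the set of coordinates $i$ such that the special subvarieties of $X$ on which the $i$-th coordinate is nonconstant are Zariski dense. Then $X$ is the product of a special subvariety in the coordinates $I_S$ and a subvariety in the other coordinates.
\end{enumerate}
\end{theorem}

\subsection{Main results II: the Tate-linear and the Ax--Schanuel conjectures}
For $x\in X(\bF)$, the completion $\sA_{g,\bF}^{/x}$ at $f(x)$ is a formal torus. Let $\sT_{f,x}$ be the smallest formal subtorus containing the image of $X^{/x}$.

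\begin{theorem}[{\cite[Theorem 1.11]{J23}}]\label{thm:AS}
If $f$ factors through $\mathscr S$, then it factors through a special subvariety of $\sA^{\ord}_{g,\bF}$ whose completion at $f(x)$ has $\sT_{f,x}$ as an irreducible component. In particular, an irreducible subvariety of $\mathscr S^{\ord}_\bF$ whose completion at some point is a formal subtorus is special.
\end{theorem}

The first assertion is Jiang's Ax--Schanuel conjecture for $\mathscr S$, and the second is Chai's Tate-linear conjecture for $\mathscr S$.

\subsection{Proof strategy for Theorems~\ref{thm:MT} and \ref{thm:AS}}
The group $G_u(f)$ lies in $M_{\bQ_u}$, and by the isogeny theorem the two groups have the same commutant. At a suitable closed point, the Frobenius torus $T$ is a maximal torus of $G_u(f)$. It is defined over $\bQ$ and generated by the Galois conjugates of the Hodge cocharacter, so its characters are functions on a finite set $\Sigma$ with a transitive Galois action.

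The weights of a Kuga--Satake representation contain \emph{every} choice of signs. It follows that for any nowhere vanishing combination $c$ of the weights of a quadratic space, the indicator function of $\{c>0\}$ is a weight of its Clifford algebra. An identity between such indicator functions shows that $T$ separates the roots of $M$, and this forces $G_u(f)=M_{\bQ_u}$. The whole argument is Proposition~\ref{prop:key}. Theorem~\ref{thm:AS} is then a dimension count, as in \cite[Theorem 1.10]{J23}.

\subsubsection{Comparison with earlier work}
In \cite{J23} the Ax--Schanuel conjecture is proved first, using the parabolicity theorem. The Mumford--Tate conjecture is derived from it by means of Zarhin's classification of Hodge groups of K3 type, auxiliary compatible systems, independence of $l$, and Galois twists. Products need a further reduction to two factors, and explicit maps between Clifford algebras in an orthogonal and a unitary case. Our proof of Theorem~\ref{thm:MT} has none of these steps. The sequel \cite{J25} adapts the method of Mumford--Tate pairs to characteristic $p$. Among other things, it shows that Conjecture~\ref{conj:MT} is stable under products, following Commelin \cite{Co19}, and that it implies Conjecture~\ref{conj:AO} in any $\sA_g$. We use no result of these two papers.

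Several of the ideas are borrowed. The framework, including the content of Lemmas~\ref{lem:upper} and \ref{lem:minimal}, is Jiang's, and we include proofs. A description of $M$ by a generic lift, close to the one in Lemma~\ref{lem:minimal}, appears in \cite{BJ26}. Changing the symplectic embedding is a device of \cite{Va08} and \cite[\S4.4]{J23}. Frobenius tori are due to Serre. The first and last steps of Proposition~\ref{prop:key} are the classical minuscule weight argument \cite{Za85,Pi98} and a form of Zarhin's lemma on subgroups of equal rank (see \cite{Wi02}). Our contribution to that proposition is the two steps in between.

\subsection{Proof strategy for Theorem~\ref{thm:AO}}
Jiang forms the closure of a family of formal tori over $X$, and analyses it by extending Chai's rigidity theorem to a geometric base \cite[\S6 and Appendix A]{J23}. We ask instead whether translation by a cocharacter, restricted to $\mu_{p^n}$, preserves $X$. This is a closed condition on a finite \'etale cover of $X$, and the cocharacters that satisfy it visibly form a group. A dense family of special subvarieties therefore gives a nonzero local system of translations preserving $X$ (Lemma~\ref{lem:translate}). Theorems~\ref{thm:MT} and \ref{thm:AS} match it with a simple factor of $M$, and a dimension count splits off that factor. The translations themselves come from Chai's global canonical coordinates \cite[\S2]{Ch03}; they are a finite level version of the formal group actions on Igusa varieties in \cite{CS17,Ho20}.

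\subsection{Organization of the paper}
Sections~\ref{sec:prelim} and \ref{sec:mono} state the results that we quote. Section~\ref{sec:constr} relates minimal special subvarieties to monodromy. Theorems~\ref{thm:MT} and \ref{thm:AS} are proved in \S\ref{sec:MT}, and Theorem~\ref{thm:AO} in \S\ref{sec:AO}.

\subsection{Notations and conventions}
As in \cite{J23}, $p$ is odd. We put $W=W(\bF)$, let $\overline W$ be its integral closure in an algebraic closure of $W[1/p]$, and fix embeddings $\overline W\subseteq\bC_p\simeq\bC$. The letter $l$ is a prime other than $p$. Siegel modular schemes have a principal level $N\ge3$ prime to $p$, which is neat; changing the level away from $p$ affects none of the statements. A product of Siegel modular schemes is viewed inside a larger one. We write $A$ for the universal abelian scheme and its pullbacks. We write $X_0$ for a model of $X$ over a finite field, which we enlarge freely.

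\section{Preliminaries}\label{sec:prelim}
\subsection{Special subvarieties and GSpin Shimura varieties}\label{ss:special}
Special subvarieties in characteristic $0$ are taken to be irreducible. Such a subvariety $\cX$ has a datum $(M,D)$. Here $M\subseteq\GSp(H)$ is the generic Mumford--Tate group, acting on the first rational cohomology $H$ of a fiber, and $D$ is an $M(\bR)^+$-orbit of Hodge structures on $H$. Put $\fm=\Lie M^{\der}$. Given a Hodge cocharacter $\mu$, a superscript ``$-$'' denotes the part of weight $-1$ for its adjoint action. Thus $\dim\cX=\dim\fm^-$.

Let $L$ be a quadratic space over $\bQ$ of signature $(2,b)$, with $b\geq1$, and let $D_L$ be a component of its period domain. A point of $D_L$ is a Hodge structure on $L$ whose Hodge cocharacter has the weights $1$ and $-1$ once each, and all other weights $0$. Together with the spinor norm, the natural map gives an isogeny $\GSpin(L)\to\SO(L)^{\ad}\times\bG_m$. The group $\GSpin(L)$ acts on the Clifford algebra $\Cl(L)$ by left multiplication. It preserves a symplectic form up to the spinor norm, and each point of $D_L$ lifts to a Hodge structure of weight one on $\Cl(L)$ polarized by this form. This is the Kuga--Satake construction; see \cite[\S3]{MP16}.

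\begin{defn}
An \textbf{orthogonal representation} of $\cX$ is a space $L$ as above, with a homomorphism $M\to\SO(L)^{\ad}$ over $\bQ$ that maps $D$ into $D_L$. We call $\cX$ \textbf{of orthogonal type} if it has orthogonal representations $L_1,\dots,L_r$ such that $\fm$ acts faithfully on $\bigoplus L_i$.
\end{defn}

The components of $\mathcal S$ are of orthogonal type, and the property passes to special subvarieties. This is all that we use about $\mathcal S$.

\subsection{Canonical coordinates}\label{ss:ST}
Let $x\in\sA_g^{\ord}(\bF)$, let $\tilde x$ be its canonical lift, and put $H_x=H^1(A_{\tilde x}(\bC),\bQ)$. Write $\sG=A[p^\infty]$. The splitting of $\sG_{\tilde x}$ and a generator of $\bZ_p(1)$ give
\begin{equation}\label{eq:Hp}
H_x\otimes\bQ_p=\bigl(T_p(\sG_x^{\et})^\vee\oplus X^*(\sG_x^{\loc})\bigr)\otimes\bQ_p .
\end{equation}
The Hodge cocharacter $\mu$ of $\tilde x$ has weight $0$ on the first summand and weight $1$ on the second. The right side is also the $\bQ_p$-structure of the Dieudonn\'e isocrystal of $A_x$ on which Frobenius acts by $\mu(p)$. Serre--Tate theory \cite{Ka81} gives the following.
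\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\sA_{g,W}^{/x}$ is a formal torus with origin $\tilde x$, whose group law is the Baer sum of extensions of $\sG^{\et}$ by $\sG^{\loc}$. Its cocharacter lattice $\Lambda_x$ consists of the elements of $T_p(\sG_x^{\et})^\vee\otimes X_*(\sG_x^{\loc})\subseteq\End(H_x\otimes\bQ_p)^-$ that are symmetric for the polarization.
\item\label{S2} The locus to which an endomorphism of $A_x$ deforms is an intersection of kernels of characters.
\item\label{S3} If $t$ is any point and $\zeta$ is a torsion point, then the identity of $A_x$ lifts to a quasi-isogeny $A_{\zeta t}\to A_t$.
\end{enumerate}
Formal subtori over $\bF$ lift uniquely to $W$, and we use one symbol for both. Since $X^{/x}$ is reduced, the characters trivial on it form a saturated subgroup. Their common kernel is therefore $\sT_{f,x}$.

\begin{theorem}[Noot {\cite[Theorem 3.7, Corollary 3.8]{No96}}]\label{thm:noot}
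Let $\cX$ be special and $x\in\sX^{\ord}(\bF)$. After a finite extension of $W$, the completion $\sX^{/x}$ is a finite union of translates $\zeta\sC$, where $\zeta$ is a torsion point and $\sC$ is a formal subtorus of relative dimension $\dim\cX$. Consequently, over the ring of integers $V$ of a large enough finite extension of $\bQ_p$, the normalization $\sN$ of $\sX^{\ord}$ is smooth over $V$ and unramified over $\sX^{\ord}$.
\end{theorem}

Here $\sX^{\ord}$ is obtained from $\sX$ by removing the non-ordinary points of the special fiber.

\subsection{Quasi-weakly special subvarieties}
\begin{defn}[{\cite[\S2.4]{J23}}]\label{def:qws}
A positive dimensional irreducible subvariety $X\subseteq\sA_{g,\bF}^{\ord}$ is \textbf{quasi-weakly special} if there exist
\begin{enumerate}
\item special subvarieties $\cX,\cY_0,\cY_1$ of Siegel modular varieties, with $X\subseteq\sX_\bF$ and $\dim\cY_0>0$, such that the adjoint datum of $\cX$ is the product of those of $\cY_0$ and $\cY_1$;
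\item a special subvariety $\cW\subseteq\cX\times\cY_0\times\cY_1$, finite and surjective over $\cX$ and over $\cY_0\times\cY_1$;
\item an irreducible component $C$ of $\sY_{0,\bF}^{\ord}$, a subvariety $X_1\subseteq\sY_{1,\bF}^{\ord}$, and an irreducible subvariety of $\sW_\bF^{\ord}$ whose two projections are dense in $X$ and in $C\times X_1$.
\end{enumerate}
\end{defn}

\section{Monodromy of local systems}\label{sec:mono}
Fix $x\in X(\bF)$, and write $H_x$ for $H_{f(x)}$. We regard $G_u(f)$ as a subgroup of $\GL(H_x\otimes\bQ_u)$, by specialization if $u\neq p$ and by the fiber functor \eqref{eq:Hp} if $u=p$. It does not change under finite \'etale covers of $X_0$, and its dimension does not depend on $x$. Let $\overline\eta$ be a geometric generic point of $X$.

\subsection{Endomorphisms and Hodge tensors}
\begin{theorem}[Zarhin, Mori, de Jong, D'Addezio]\label{thm:tate}
For every $u$, the group $G_u(f)$ is reductive, and its commutant in $\End(H_x\otimes\bQ_u)$ is spanned by $\End(A_{\overline\eta})$.
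\end{theorem}
See \cite[Th\'eor\`eme XII.2.5]{MB85} for $u\ne p$, and \cite[Theorem 2.6]{dJ98} and \cite[Corollary 3.5.2]{DA20} for $u=p$. We also use the following standard comparisons.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Hodge tensors on abelian varieties are absolutely Hodge. Hence the \'etale and de Rham components of a flat family of Hodge tensors are defined over a finite extension of the ground field \cite{De82}.
\item\label{H2} For an abelian variety over $\overline\bQ$ with good reduction, the $p$-adic comparison isomorphism matches the \'etale and de Rham components of a Hodge tensor (Blasius and Wintenberger, \cite{Bl94}).
\item\label{H3} For an abelian scheme over a smooth $V$-scheme, the Gauss--Manin connection realizes the convergent isocrystal of the special fiber \cite{BO83,Og84}. On a smooth variety, a morphism of convergent $F$-isocrystals between overconvergent ones is overconvergent \cite{Ke04}.
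\end{enumerate}

\subsection{Frobenius tori}
Let $\pi\in\GL(H_x)$ be the canonical lift of the Frobenius endomorphism of $A_x$ over a finite field $\bF_q$. Let $T_x$ be the neutral component of the Zariski closure of $\pi^\bZ$. It is a torus over $\bQ$, and $T_{x,\bQ_u}\subseteq G_u(f)$ for every $u$.

\begin{theorem}[Serre; see {\cite[Theorem 4.2.11]{DA20}}]\label{thm:serre}
Given $l$, there is an $x\in X(\bF)$ such that $T_{x,\bQ_l}$ is a maximal torus of $G_l(f)$.
\end{theorem}

\begin{lemma}\label{lem:frob}
The cocharacter $\mu$ factors through $T_x$, and its Galois conjugates span $X_*(T_x)_\bQ$. Thus $T_x$ is the Mumford--Tate group of $\tilde x$.
\end{lemma}
\begin{proof}
This is well known. The group $X^*(T_x)$ is generated by the eigenvalues of $\pi$, modulo roots of unity. By \eqref{eq:Hp}, $\mu$ is the cocharacter $\alpha\mapsto v_p(\alpha)/v_p(q)$. If $\alpha$ is orthogonal to all conjugates of $\mu$, it is a unit at all finite places. Its complex absolute values are all equal, hence equal to $1$. So $\alpha$ is a root of unity.
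\end{proof}

\subsection{Monodromy of ordinary $p$-divisible groups}
The next result is used for Theorems~\ref{thm:AS} and \ref{thm:AO} only.

\begin{theorem}[Chai, D'Addezio]\label{thm:CD}\leavevmode
\begin{enumerate}
\item $(\Lie G_p(f))^-\subseteq X_*(\sT_{f,x})\otimes\bQ_p$.
\item The centralizer of $\mu$ in $G_p(f)$ lies in the algebraic group generated by $\mu(\bG_m)$ and the image of $\pi_1(X_0,x)$, acting on the right side of \eqref{eq:Hp}.
\end{enumerate}
\end{theorem}
Indeed, by the parabolicity theorem \cite{DA23}, the monodromy group of the convergent $F$-isocrystal is the stabilizer of the slope filtration in the overconvergent monodromy group. Its unipotent radical is computed in \cite[Theorems 3.3 and 4.4]{Ch03}, which gives (1); see \cite[Theorem II]{DvH} for the passage from $X$ to $X^{/x}$. Its Levi quotient is the monodromy group of the graded $F$-isocrystal, which gives (2) by the equivalence between unit-root $F$-isocrystals and $p$-adic representations \cite[Theorem 2.1]{Cr87}.

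\section{Constructions}\label{sec:constr}
\subsection{Minimal special subvarieties and monodromy groups}
The two lemmas of this subsection hold for any $f$.

\begin{lemma}\label{lem:upper}
Let $\cX$ carry $f$, with datum $(M,D)$, and let $x\in X(\bF)$. There is an identification $H=H_x$ under which the Hodge structure of $\tilde x$ lies in $D$ and $G_u(f)\subseteq M_{\bQ_u}$ for all $u$.
\end{lemma}
\begin{proof}
Take $\sN$ as in Theorem~\ref{thm:noot}. A component of $X_0\times_{\sX}\sN$ dominating $X_0$ is finite and unramified over the normal scheme $X_0$, hence \'etale. So we may assume that $f$ lifts to $\sN$. The completion of $\sN$ at the image of $x$ is a translate $\zeta\sC$. The quasi-isogeny $A_\zeta\to A_{\tilde x}$ of \ref{S3} gives the identification.

The group $M$ is reductive and contains the scalars, so it is the stabilizer of finitely many tensors $s\in\End(H)^{\otimes n}$. As the level is neat, each $s$ extends to a flat family of Hodge tensors on $\sN_\bC$. By \ref{H1}, after enlarging $V$, its components are defined on the generic fiber of $\sN$. The $l$-adic component extends over the normal scheme $\sN$, so $G_l(f)$ fixes $s$.

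By \ref{H3}, the de Rham component gives a section of the corresponding convergent isocrystal on $X_0$, a priori with coefficients in $V[1/p]$. We compute its value at $x$ by applying \ref{H2} at $\zeta$. The comparison isomorphism for $\tilde x$ differs from \eqref{eq:Hp} by the value of $\mu$ at a period of $\bQ_p(1)$, and $\mu$ fixes $s$. So the value is $s$, which needs no extension of coefficients and is fixed by Frobenius. A section is determined by its value at $x$, so the section itself is fixed by Frobenius. It is then overconvergent by \ref{H3}, and $G_p(f)$ fixes $s$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\cX$ be minimal for $f$. Up to isomorphism, $(M,H)$ depends only on $f$. Moreover, $G_u(f)$ and $M_{\bQ_u}$ have the same commutant in $\End(H\otimes\bQ_u)$.
\end{lemma}
\begin{proof}
Put $\sT=\sT_{f,x}$ and $O=\mathcal O(\sT_W)\otimes_W\overline W$. Embed the domain $O$ in $\bC$ over $\overline\bQ$, and let $t\in\sA_g(O)$ be the tautological point.

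Since $X^{/x}$ is integral, it maps into one of the translates $\zeta\sC$ of Theorem~\ref{thm:noot}. As $\zeta$ reduces to the origin, $\sT\subseteq\sC$. Hence $\zeta t\in\sX(O)$. The image of $\zeta t:\Spec O\to\sA_g$ contains $f(\overline\eta)$, so any special subvariety containing the complex point $\zeta t$ carries $f$. By minimality, $\zeta t$ is Hodge generic in $\cX$. By \ref{S3}, $M$ is therefore the Mumford--Tate group of $A_{t,\bC}$, which does not depend on $\cX$.

An endomorphism of $A_{\overline\eta}$ extends to a finite \'etale cover of $X$, so it is defined over $X^{/x}$. By \ref{S2} it deforms to $\sT_W$, and gives an endomorphism of $A_t$. Thus $\operatorname{rk}\End(A_{\overline\eta})\le\dim\End_M(H)$. Theorem~\ref{thm:tate} and Lemma~\ref{lem:upper} now give the equality of commutants.
\end{proof}

\subsection{Adding Kuga--Satake factors}
The given representation $H$ may not contain all the spin weights, so we enlarge it.

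\begin{construction}\label{con:KS}
Let $L_1,\dots,L_r$ be orthogonal representations of $\cX$. Let $M'$ be the neutral component of the group of $(m,g_1,\dots,g_r)\in M\times\prod\GSpin(L_i)$ such that, for every $i$, the elements $m$ and $g_i$ have the same image in $\SO(L_i)^{\ad}$, and the spinor norm of $g_i$ is the similitude factor of $m$. Then $M'\to M$ is an isogeny, and $M'$ acts by symplectic similitudes on
\[
H'=H\oplus\Cl(L_1)\oplus\dots\oplus\Cl(L_r).
\]
The Kuga--Satake construction lifts each point of $D$ to $M'$. After a choice of self-dual lattices in the $\Cl(L_i)$, these lifts define a special subvariety
\[
\cW\subseteq\cA_g\times\cA_{g_1}\times\dots\times\cA_{g_r}.
\]
It is finite and surjective over $\cX$, and its generic Mumford--Tate group is $M'$.
\end{construction}

\begin{lemma}\label{lem:lift}
Suppose that $\cX$ is minimal for $f$. There are a smooth connected variety $Y$, a quasi-finite dominant map $\rho:Y\to X$, and a map $\varphi=(f\rho,\varphi_1,\dots,\varphi_r):Y\to\sW_\bF^{\ord}$. The subvariety $\cW$ is minimal for $\varphi$.
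\end{lemma}
\begin{proof}
Let $k$ be the algebraic closure of $\bF(X)$. By flatness, $f(\overline\eta)\in\sX(k)$ lifts to a point of $\sX$ over the ring of integers of a finite extension $E$ of $W(k)[1/p]$. We enlarge $E$ freely. Lift the generic fiber of this point to $\cW(E)$. We get a pair of abelian varieties $(A,B)$ over $E$, where $A$ has good ordinary reduction. By \ref{H1}, the Galois group of $E$ acts on $H^1_{\et}(A\times B,\bQ_u)$ through $M'(\bQ_u)$, for $u=l$ and $u=p$.

For $u=l$ the action on the cohomology of $A$ is trivial. Since $M'\to M$ is an isogeny, the action for $B$ is finite. So we may assume that $B$ has good reduction, by the N\'eron--Ogg--Shafarevich criterion.

For $u=p$, let $P'\subseteq M'_{\bQ_p}$ be the Zariski closure of the Galois image, which we may assume connected. Let $P$ be its image in $M_{\bQ_p}$. As $A$ is ordinary, $H^1_{\et}(A,\bQ_p)$ is an extension of $\bQ_p(-1)^g$ by $\bQ_p^g$. So $P$ is solvable, and its characters give powers of the cyclotomic character $\chi$. Since $P'\to P$ is an isogeny, the Jordan--H\"older factors of $H^1_{\et}(B,\overline\bQ_p)$ are characters $\psi$ with $\psi^n=\chi^m$ for some $n>0$ and $m$. The Hodge--Tate weights force $m/n\in\{0,-1\}$. After enlarging $E$, each $\psi$ is $1$ or $\chi^{-1}$. By the crystalline comparison, the reduction of $B$ has slopes $0$ and $1$, so it is ordinary.

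We have found a point of $\sW^{\ord}(k)$ above $f(\overline\eta)$. It spreads out to the required $\varphi$. A smaller special subvariety carrying $\varphi$ would project onto a proper special subvariety of $\cX$ carrying $f$.
\end{proof}

\section{The Mumford--Tate and the Ax--Schanuel conjectures}\label{sec:MT}
\subsection{Spin weights on a Frobenius torus}
\begin{proposition}\label{prop:key}
Let $T\subseteq M\subseteq\GL(H)$ be a torus and a connected reductive group over $\bQ$. Let $\mu$ be a cocharacter of $T_\bC$, and $\Sigma$ its Galois orbit. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ spans $X_*(T)_\bQ$, and the weights of $\mu$ on $H$ lie in $\{0,1\}$.
\item There are nondegenerate quadratic spaces $L_i$ and homomorphisms $M\to\GSpin(L_i)$ over $\bQ$ such that each $\Cl(L_i)$ is a subrepresentation of $H$, and $\Lie M^{\der}$ acts faithfully on $\bigoplus L_i$.
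\item On each $L_i$, the cocharacter $\mu$ has the weights $1$ and $-1$ once each, and all other weights $0$.
\end{enumerate}
Let $G\subseteq M_\bC$ be a connected reductive subgroup with maximal torus $T_\bC$, such that $\End_G(H_\bC)=\End_{M}(H_\bC)$. Then $G\supseteq M_\bC^{\der}$.
\end{proposition}
\begin{proof}
Choose a maximal torus $S\supseteq T_\bC$ of $M_\bC$. For $\chi\in X^*(S)_\bQ$, let $\overline\chi:\Sigma\to\bQ$ be the function $\nu\mapsto\langle\chi,\nu\rangle$. By (a), to know $\overline\chi$ is to know the restriction of $\chi$ to $T$. The conditions on the weights of $\mu$ hold for every $\nu\in\Sigma$, because the representations are defined over $\bQ$.

\smallskip
\noindent\emph{Step 1: the map $\chi\mapsto\overline\chi$ is injective on the $S$-weights of $H$.}
As the commutants agree, $H_\bC$ is a sum of copies of representations $U_1,\dots,U_s$ that are irreducible and pairwise non-isomorphic for both $G$ and $M$. A root $\gamma$ of $(G,T)$ pairs nontrivially with some $\nu\in\Sigma$, and $\nu$ has at most two weights on $H$. So no $\gamma$-string of weights has three members. Hence each $U_k$ is minuscule for $G$: its $T$-weights form one Weyl orbit and have multiplicity one. Non-isomorphic $U_k$ give disjoint orbits. Thus the $T$-weight spaces of $\bigoplus U_k$ are lines, and they are stable under $S$.

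\smallskip
\noindent\emph{Step 2: spin weights.}
Fix $i$. Write the $S$-weights of $L_i$ as $\pm\lambda_1,\dots,\pm\lambda_n$, with an extra $0$ if $\dim L_i$ is odd. Let $P_i\subseteq X^*(S)_\bQ$ be their span, and $\overline P_i\subseteq\bQ^\Sigma$ its image. The weights of $\Cl(L_i)$ are
\begin{equation}\label{eq:spin}
w+\tfrac12(\pm\lambda_1\pm\dots\pm\lambda_n),
\end{equation}
with all choices of signs, where $2w$ is the spinor norm. By (c), at each $\nu\in\Sigma$ exactly one of the functions $\overline\lambda_k$ is nonzero, and its value there is $\pm1$. By (a) it follows that $\overline w$ is the constant $\frac12$. We draw two conclusions.
\begin{enumerate}[label=(\roman*)]
\item \emph{The map $P_i\to\overline P_i$ is injective.} If $\overline\lambda_k=0$, then changing the $k$-th sign in \eqref{eq:spin} does not change the restriction, so $\lambda_k=0$ by Step 1. The nonzero $\overline\lambda_k$ have disjoint supports, so they are linearly independent.
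\item \emph{If $c\in\overline P_i$ vanishes nowhere, then the indicator function $\mathbf 1_{c>0}$ is the restriction of a weight \eqref{eq:spin}.} Write $c=\sum c_k\overline\lambda_k$, and choose the $k$-th sign to be that of $c_k$.
\end{enumerate}

\smallskip
\noindent\emph{Step 3: the roots of $(M,S)$ have distinct nonzero restrictions.}
By (b), a root space acts nontrivially on some $L_i$, so each root $\alpha$ lies in some $P_i$. Then $\overline\alpha\neq0$ by (i). Also $\overline\alpha$ takes values in $\{-1,0,1\}$, since $\alpha$ is a weight of $\End(H)$.

Suppose that roots $\alpha\in P_i$ and $\beta\in P_j$ have the same restriction $a$. The space $\overline P_i\cap\overline P_j$ is nonzero, and it is Galois stable because $L_i$ and $L_j$ are rational representations of $T$. The Galois group is transitive on $\Sigma$, so the functions in this space have no common zero. A general member $b$ therefore vanishes nowhere, and we scale it so that $|b|<1$. Then $b+a$ and $b-a$ vanish nowhere, and
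\[
a=\mathbf 1_{b+a>0}-\mathbf 1_{b-a>0}.
\]
By (ii), the function $\mathbf 1_{b\pm a>0}$ is the restriction of a weight of $\Cl(L_i)$, and also of a weight of $\Cl(L_j)$. By Step 1 these two weights are one character $\chi_\pm$. So $\chi_+-\chi_-$ lies in both $P_i$ and $P_j$, and restricts to $a$. By (i), $\alpha=\chi_+-\chi_-=\beta$.

\smallskip
\noindent\emph{Step 4: every root of $M$ occurs in $G$.}
By Step 3, $\Lie G$ is the sum of $\Lie T_\bC$ and of the root lines $\fm_\beta$, for $\beta$ in some set $\Psi$ of roots of $(M,S)$. Let $\alpha$ be any root. Some $U_k$ has $S$-weights $\chi$ and $\chi+\alpha$. Since $U_k$ is irreducible under $G$, we have $\alpha=\beta_1+\dots+\beta_n$ with $\beta_1,\dots,\beta_n\in\Psi$.

We show that $\alpha\in\Psi$ by induction on $n$. For a Weyl invariant inner product, $(\alpha,\beta_e)>0$ for some $e$. So either $\alpha=\beta_e$, or $\alpha-\beta_e$ is a root. In the second case $\alpha-\beta_e\in\Psi$ by induction, and $\fm_\alpha=[\fm_{\beta_e},\fm_{\alpha-\beta_e}]\subseteq\Lie G$.
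\end{proof}

\subsection{Proof of the conjectures}
\begin{theorem}[implies Theorem~\ref{thm:MT}]\label{thm:MT2}
Conjecture~\ref{conj:MT} holds if a special subvariety of orthogonal type carries $f$.
\end{theorem}
\begin{proof}
Inside the given subvariety choose a minimal $\cX$. Apply Construction~\ref{con:KS} to orthogonal representations on whose sum $\fm$ acts faithfully, and take $\varphi:Y\to\sW^{\ord}_\bF$ from Lemma~\ref{lem:lift}. Fix $l$, and choose $y\in Y(\bF)$ such that $T_y$ is a maximal torus of $G_l(\varphi)$.

By Lemmas~\ref{lem:frob} and \ref{lem:upper}, the groups $T_y\subseteq M'\subseteq\GL(H')$ satisfy (a)--(c) of Proposition~\ref{prop:key}. By Theorem~\ref{thm:tate} and Lemma~\ref{lem:minimal}, the proposition applies to $G_l(\varphi)$, after base change to $\bC$. So $G_l(\varphi)$ contains $T_y\cdot M'^{\der}$. This normal $\bQ$-subgroup of $M'$ contains the Hodge cocharacter of $\tilde y$ and all its conjugates. It is thus all of $M'$, and $G_l(\varphi)=M'_{\bQ_l}$.

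In particular $T_y$ is a maximal torus of $M'$, hence of $G_u(\varphi)$ for every $u$, including $u=p$. The same argument now gives $G_u(\varphi)=M'_{\bQ_u}$. Projecting to the first factor, we find
\[
\dim G_u(f)\ge\dim G_u(f\rho)=\dim M.
\]
By Lemma~\ref{lem:minimal}, $\dim M$ is the same for all minimal special subvarieties. So the inclusion of Lemma~\ref{lem:upper} is an equality, for each of them and at every base point.
\end{proof}

For such $f$ we write $\MT(f)\subseteq\GL(H_x)$ for $M$. This $\bQ$-subgroup is determined by $G_l(f)$. Hence $\MT(f')\subseteq\MT(f)$ whenever $f'$ factors through $f$, compatibly with base points.

\begin{theorem}[implies Theorem~\ref{thm:AS}]\label{thm:AS2}
Suppose that $\cX$ is minimal for $f$ and of orthogonal type. Then $X_*(\sT_{f,x})\otimes\bQ_p=\fm_{\bQ_p}^-$, and $\sT_{f,x}$ is an irreducible component of $\sX_\bF^{/x}$.
\end{theorem}
\begin{proof}
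By Theorems~\ref{thm:MT2} and \ref{thm:CD}(1), the rational cocharacter space of $\sT_{f,x}$ contains $\fm^-_{\bQ_p}$, which has dimension $\dim\cX$. On the other hand $\sT_{f,x}$ lies in one of the tori $\sC$ of Theorem~\ref{thm:noot}, which has the same dimension. So both inclusions are equalities.
\end{proof}

The component of $\sX_\bF^{\ord}$ having $\sT_{f,x}$ as a branch is the special subvariety required in Theorem~\ref{thm:AS}. If $f$ is the inclusion of the smooth locus of a subvariety with $X^{/x}=\sT_{f,x}$, then $X$ has the dimension of that component, so it is special.

\section{The Andr\'e--Oort conjecture}\label{sec:AO}
Let $X\subseteq\sA_{g,\bF}^{\ord}$ be an irreducible closed subvariety, and let $f:U\to\sA_{g,\bF}^{\ord}$ be the inclusion of its smooth locus. Consider the condition
\begin{equation}\label{eq:star}
X^{/z}\text{ contains a nontrivial formal subtorus, for a Zariski dense set of }z\in X(\bF).\tag{$*$}
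\end{equation}
By Theorem~\ref{thm:noot}, the completion of a special subvariety at a smooth point is a formal subtorus. So the hypothesis of Conjecture~\ref{conj:AO} implies \eqref{eq:star}, and we use nothing more.

\subsection{Translations that preserve a subvariety}
The lattices $\Lambda_x$ of \ref{S1} are the stalks of a lisse sheaf $\Lambda\subseteq\Hom(T_p(\sG^{\et}),X_*(\sG^{\loc}))$ on $\sA^{\ord}_{g,\bF_q}$. Let $\Lambda_n$ be the finite \'etale cover representing $\Lambda/p^n$. On $\Lambda_n\times\mu_{p^n}$, the tautological pair $(\lambda,t)$ defines a homomorphism $\lambda(t):\sG^{\et}[p^n]\to\sG^{\loc}$. Push out the extension
\[
0\to\sG^{\et}[p^n]\to\sG^{\et}\xrightarrow{p^n}\sG^{\et}\to0
\]
along $\lambda(t)$, and take the Baer sum with $\sG$. The result restricts to $\sG$ at $t=1$, and the polarization deforms because $\lambda$ is symmetric. Since $t-1$ is nilpotent, the Serre--Tate theorem gives a morphism
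\[
e_n:\Lambda_n\times\mu_{p^n}\longrightarrow\sA_{g,\bF_q}^{\ord}.
\]
By \ref{S1}, its completion at $(x,\lambda)$ is the translation $(y,t)\mapsto y\cdot\lambda(t)$ on $\sA_{g,\bF}^{/x}$.

\begin{lemma}\label{lem:translate}
Assume \eqref{eq:star}, and let $x\in U(\bF)$. Then
\[
R=\{\lambda\in\Lambda_x:\ X^{/x}\cdot\lambda(\bG_m^\wedge)\subseteq X^{/x}\}
\]
is a nonzero $\bZ_p$-submodule of $X_*(\sT_{f,x})$, and it is stable under $\pi_1(U_0,x)$.
\end{lemma}
\begin{proof}
Let $R_n\subseteq\Lambda_x/p^n$ be the set of $\lambda$ with $X^{/x}\cdot\lambda(\mu_{p^n})\subseteq X^{/x}$. It is closed under addition, so it is a subgroup, and $R=\varprojlim R_n$. Clearly $R\subseteq X_*(\sT_{f,x})$.

Let $Z$ be a connected component of $\Lambda_n|_{U_0}$. It is smooth, hence integral. Locally, a function on $Z\times\mu_{p^n}$ is a tuple of $p^n$ functions on $Z$. Applying this to the equations of $X$, we see that the following conditions are equivalent, all inclusions being scheme theoretic:
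\begin{enumerate}[label=(\alph*)]
\item $e_n$ maps $Z\times\mu_{p^n}$ into $X_0$;
\item $e_n$ maps $Z^{/v}\times\mu_{p^n}$ into $X$, for one $v\in Z(\bF)$;
\item $e_n$ maps $\{v\}\times\mu_{p^n}$ into $X$, for a dense set of $v\in Z(\bF)$.
\end{enumerate}
By (b), $R_n$ is the fiber over $x$ of the union of the components satisfying (a). So it is stable under $\pi_1(U_0,x)$.

By \eqref{eq:star}, for a dense set of $z$ there is a primitive $\lambda_z\in\Lambda_z$ with $\lambda_z(\mu_{p^n})\subseteq X^{/z}$. The points $(z,\lambda_z)$ are dense in one of the finitely many components $Z$. That component satisfies (c), and it consists of primitive vectors. So every $R_n$ contains a primitive vector. By compactness, so does $R$.
\end{proof}

\subsection{Simple factors}
Let $\cX$ be of orthogonal type, and let $\fm=\fm_1\oplus\dots\oplus\fm_r$ be the decomposition into $\bQ$-simple ideals. Call a simple ideal $\fa$ of $\fm_\bC$ \textbf{noncompact} if $\fa^-\ne0$. Each $\fm_{j,\bC}$ contains a noncompact ideal, because $M$ is a Mumford--Tate group. The following is implicit in Zarhin's classification \cite{Za83}, and has a direct proof.

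\begin{lemma}\label{lem:factors}\leavevmode
\begin{enumerate}
\item At most two noncompact ideals act nontrivially on an orthogonal representation $L$. If there are two, both are isomorphic to $\mathfrak{sl}_2$.
\item For each $j$, there is an orthogonal representation $L_j$ on which $\fm_j$ acts faithfully and the other $\fm_i$ act trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e$ span the line of $\mu$-weight $1$ in $L_\bC$, and let $N$ be an irreducible summand containing $e$. An element of $\mathfrak{so}(L_\bC)^-$ is determined by its value on $e$. So a noncompact ideal $\fa$ that acts nontrivially on $L_\bC$ acts nontrivially on $N$.

Now $N$ is a tensor product of irreducible representations $N_\fa$ of the simple ideals. For each $\fa$ as above, the largest and smallest $\mu$-weights on $N_\fa$ differ by at least $1$. On $N$ they differ by at most $2$, so there are at most two such ideals. If there are two, each of the two factors has exactly two weights. Both occur once, since the weights $\pm1$ occur once in $N$. So both factors have dimension $2$.

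(2) Choose $L$ on which $\fm_j$ acts nontrivially, hence faithfully. If the other $\fm_i$ act trivially, take $L_j=L$. Otherwise, by (1), $\fm_{j,\bR}$ is the sum of $\mathfrak{sl}_2(\bR)$ and a compact Lie algebra. Then take $L_j=\fm_j$, with its Killing form and the adjoint action.
\end{proof}

\subsection{Proof of the conjecture}
\begin{theorem}[implies Theorem~\ref{thm:AO}(1)]\label{thm:AO2}
If $X$ satisfies \eqref{eq:star} and a special subvariety of orthogonal type carries $f$, then $X$ is quasi-weakly special.
\end{theorem}
\begin{proof}
Let $\cX$ be minimal for $f$ and of orthogonal type. Apply Construction~\ref{con:KS} to the spaces $L_j$ of Lemma~\ref{lem:factors}(2), and let $\cX_j$ be the image of $\cW$ in $\cA_{g_j}$. The adjoint datum of $\cX_j$ is the $j$-th factor of that of $\cX$, and $\cW\to\prod\cX_j$ is finite and surjective. Put $d_j=\dim\cX_j=\dim\fm_j^-$.

Take $\rho:Y\to U$ and $\varphi$ from Lemma~\ref{lem:lift}, and put $\psi_j=(\varphi_i)_{i\ne j}$. Shrink $Y$ so that, for each $j$, all nonempty fibers of $\psi_j$ have the same pure dimension. Fix $y\in Y(\bF)$, and put $x=\rho(y)$.

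The isogeny $\MT(\varphi)\to\MT(f)$ identifies their Lie algebras. By Theorem~\ref{thm:AS2}, $\sT_{\varphi,y}$ and $\sT_{f,x}$ both have rational cocharacter space $\bigoplus\fm^-_{j,\bQ_p}$. Thus $\sT_{\varphi,y}\to\sT_{f,x}$ is an isogeny. Moreover, the projection of $\sT_{\varphi,y}$ to $\sA_{g_i,\bF}^{/y}$ is injective on $\fm^-_{i,\bQ_p}$ and zero on the other summands. It follows that $(\varphi_1,\dots,\varphi_r)$ is quasi-finite at $y$.

Let $R$ be as in Lemma~\ref{lem:translate}. By Theorems~\ref{thm:CD}(2) and \ref{thm:MT2}, $R\otimes\bQ_p$ is stable under the centralizer of $\mu$ in $\MT(f)_{\bQ_p}$. Over $\bC_p\simeq\bC$, the spaces $\fa^-$ for noncompact $\fa$ are irreducible and pairwise non-isomorphic representations of this centralizer. So $R\otimes\bC_p$ is a sum of some of them. Choose $j$ such that
\[
Q=(R\otimes\bQ_p)\cap\fm^-_{j,\bQ_p}\ne0,
\]
and let $F$ be the fiber of $\psi_j$ through $y$. We claim that $\dim F\ge d_j$.

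Let $\sR\subseteq\sT_{f,x}$ and $\sR'\subseteq\sT_{\varphi,y}$ be the subtori with rational cocharacter space $Q$. By the definition of $R$, we have $\sR\subseteq X^{/x}$. Viewing completions as spectra of complete local rings, the map $Y^{/y}\to X^{/x}$ is finite and surjective. So some integral closed subscheme $B\subseteq Y^{/y}$ of dimension $\dim Q$ maps onto $\sR$. An isogeny of formal tori over $\bF$ has infinitesimal kernel, so $\varphi$ maps the reduced scheme $B$ into $\sR'$. As $\sR'$ projects trivially to the factors $i\ne j$, we get $B\subseteq F^{/y}$. Hence $\dim F\geq\dim Q$.

Suppose that $\dim F<d_j$. Then $Q\neq\fm^-_{j,\bQ_p}$. By Lemma~\ref{lem:factors}, $\fm_{j,\bC}$ is a sum of copies of $\mathfrak{sl}_2$, exactly two of them are noncompact, and $Q$ is the line $\fa^-$ for one of the two. So $d_j=2$ and $\dim F=1$, and $B$ is a branch of a curve in $F$. Normalize this curve, mark the point corresponding to $B$, and let $f'$ be the resulting map to $U$. Its smallest formal torus is $\sR$. By Theorems~\ref{thm:MT2} and \ref{thm:AS2}, $\fn=\Lie\MT(f')^{\der}$ is a semisimple $\bQ$-subalgebra of $\fm$ with $\fn^-_{\bQ_p}=Q$.

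The projection $\fn\to\fm_j$ is nonzero and defined over $\bQ$, and the Galois group permutes the simple ideals of $\fm_{j,\bC}$ transitively. So $\fn_\bC$ has nonzero image in each of them. A nonzero semisimple subalgebra of $\mathfrak{sl}_2$ is $\mathfrak{sl}_2$ itself, so these projections are surjective. They commute with $\mu$. Thus $Q$ projects onto $\fa^-$ for both noncompact ideals $\fa$, a contradiction. This proves the claim.

Let $C$ be a component of $\sX_{j,\bF}^{\ord}$ containing $\varphi_j(Y)$, and let $X_1$ be the closure of $\psi_j(Y)$ in the ordinary locus. By the claim,
\[
\dim(C\times X_1)=d_j+\dim Y-\dim F\le\dim Y.
\]
The image of $(\varphi_j,\psi_j)$ lies in $C\times X_1$ and has dimension $\dim Y$, so it is dense. The conditions of Definition~\ref{def:qws} now hold with $\cY_0=\cX_j$, with $\cY_1=\prod_{i\ne j}\cX_i$ (a point if $r=1$), and with the closure of $\varphi(Y)$ in $\sW_\bF^{\ord}$.
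\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AO}(2) and (3)]
(2) Here $\fm$ acts faithfully on a single orthogonal representation. If $r=1$, the proof above gives $\dim X=d_1=\dim\cX$, so $X$ is special. Otherwise $\dim\cX=2$ by Lemma~\ref{lem:factors}(1). Then $X$ is either a component of $\sX_\bF^{\ord}$, or a curve containing a special curve. In both cases it is special.

(3) A special subvariety of a product of modular curves is the product of a point and of special curves $\cX_j$, which lie in disjoint blocks of coordinates. In the proof above we may therefore take $Y$ open in $U$, and $\varphi_j$ the projection to the $j$-th block. The conclusion is then an actual product $X=C\times X_1$, where $C$ is a special curve that is nonconstant in each coordinate of its block.

Repeat with $X_1$ for as long as \eqref{eq:star} holds. We arrive at $X=X_S\times X'$, where $X'$ fails \eqref{eq:star}, and $X_S$ is a special subvariety in a set of coordinates $J$, nonconstant in each of them. The special subvarieties $X_S\times\{z\}$ show that $J\subseteq I_S$. If some $i\in I_S$ were not in $J$, then the completions of the corresponding special subvarieties would project onto nontrivial formal subtori at a dense set of points of $X'$. Hence $J=I_S$.
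\end{proof}

\end{document}
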